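# A short proof of the absorption of singular data in obstacle problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dall'Aglio and Dal Maso proved that, under weak bounds on the obstacle, the reaction of a unilateral problem with measure data absorbs the component of the negative part of the datum which is concentrated on a set of capacity zero. We give a short proof of their theorem in its full generality. It consists in inserting the solutions of a penalized adjoint equation into Stampacchia's definition of solution. Green's functions, differentiation of measures, and Kato's inequality are not used.

## 1. Introduction

Let $\Omega$ be a regular bounded open subset of $\mathbb R^N$, $N\ge2$, and let

$$
\mathcal Au=-\sum_{i,j=1}^N D_i(a_{ij}D_ju) \tag{1.1}
$$

be a uniformly elliptic operator with bounded measurable coefficients, not necessarily symmetric. For a bounded Radon measure $\mu$, let $u_\mu$ be Stampacchia's solution [14] of $\mathcal Au=\mu$ with zero boundary values. In the formulation of Dall'Aglio and Leone [5], the obstacle problem $OP(\mu,\psi)$ asks for the least function of the form $u_\mu+u_\lambda$, with $\lambda\ge0$, which lies above $\psi$. The measure $\lambda$ is the obstacle reaction.

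Let $\mu_s^-$ be the component of $\mu^-$ carried by a set of capacity zero. The main result of Dall'Aglio and Dal Maso ([4], Theorem 4.1) says that, under weak two-sided bounds on $\psi$, the measure $\lambda-\mu_s^-$ is non-negative and vanishes on sets of capacity zero. Consequently $\mu_s^-$ has no effect on the solution. Related obstacle problems were later studied in [3] and [2].

The difficulty is to pass from an inequality between solutions to an inequality between their data. What is needed is the implication

$$
u_\mu\le u_\nu+w,\quad w\in H^1(\Omega)
\quad\Longrightarrow\quad
\mu(E)\le\nu(E)\ \text{ whenever }\operatorname{cap}(E)=0. \tag{1.2}
$$

In [4] a variant of (1.2) is reached through five lemmas. They rely on two-sided estimates for the Green's function, the maximum principle for Newtonian and logarithmic potentials, the Besicovitch differentiation theorem, and an auxiliary obstacle problem.

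For $\mathcal A=-\Delta$ and $w=0$, statement (1.2) is the inverse maximum principle of Dupaigne and Ponce [6]; see also [1] and [12]. In that case it has a short proof by truncation, based on a Kato-type inequality for measures and on the fact that the Laplacian of a truncation does not charge sets of capacity zero. To use that argument here, one would first have to establish these facts for duality solutions with measurable coefficients, and then deal separately with $w$, since $\mathcal Aw$ need not be a measure. Klimsiak [10] proved an inverse maximum principle for self-adjoint Dirichlet operators in a probabilistic framework.

We obtain (1.2) directly from the definition of $u_\mu$. If $K$ is a compact set of capacity zero and $K_r$ is its $r$-neighbourhood, we solve the linear equation

$$
\mathcal A^*\varphi_r=r^{-N}(1-\varphi_r)\,1_{K_r},\qquad \varphi_r\in H^1_0(\Omega). \tag{1.3}
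$$

The right-hand side turns out to be bounded and non-negative, so $\varphi_r$ is one of Stampacchia's test functions. As $r\to0$, these functions tend to $1_K$ at every point and to $0$ in $H^1_0(\Omega)$ (Lemma 3.1). A single passage to the limit then gives (1.2), the term $w$ included (Lemma 3.2), and the theorem follows in a few lines (Theorem 4.1). The only substantial tool is De Giorgi's local bound for subsolutions, which belongs to the regularity theory already required to define $u_\mu$.

The method has precedents. Dall'Aglio and Leone ([5], Lemma 2.1) test with $\mathcal A^*$-capacitary potentials of large compact sets in order to compare total masses. Lemma 3.2 is a local counterpart of their argument, and (1.3) is the classical penalization of a capacitary problem. Test functions converging pointwise to $1_K$ occur, for instance, in [13], Proposition 3.1, and test functions built from Schrödinger equations occur in [11]. The deduction of Theorem 4.1 from (1.2) uses the same two comparisons as [4]. Our contribution is the proof of (1.2) by means of (1.3).

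## 2. Notation and known results

As in [4], we suppose that $\operatorname{meas}(B_r(x)\setminus\Omega)\ge\alpha\operatorname{meas}(B_r(x))$ for some $\alpha>0$, all $x\in\partial\Omega$, and all $r>0$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and set

$$
a(u,v)=\int_\Omega\sum_{i,j=1}^N a_{ij}D_ju\,D_iv\,dx .
$$

The hypotheses on the coefficients give constants $\beta,M>0$ such that

$$
a(v,v)\ge\beta\|Dv\|^2,\qquad |a(u,v)|\le M\|Du\|\,\|Dv\| .
$$

The adjoint operator is defined by $\langle\mathcal A^*\varphi,v\rangle=a(v,\varphi)$.

The capacity $\operatorname{cap}(E)$ of $E\subseteq\Omega$ is the infimum of $\|D\zeta\|^2$ over all $\zeta\in H^1_0(\Omega)$ with $\zeta\ge1$ a.e. in a neighbourhood of $E$. The terms *quasi everywhere* (q.e.) and *quasi continuous* refer to this capacity; see [9]. Sets of capacity zero are Lebesgue negligible, and an a.e. inequality between quasi continuous functions holds q.e.

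We denote by $\mathcal M_b(\Omega)$ the bounded Radon measures on $\Omega$, and by $\mathcal M_b^0(\Omega)$ those which vanish on every Borel set of capacity zero. Their non-negative cones are $\mathcal M_b^+(\Omega)$ and $\mathcal M_b^{0,+}(\Omega)$. Each $\mu\in\mathcal M_b(\Omega)$ splits uniquely as $\mu_a+\mu_s$, with $\mu_a\in\mathcal M_b^0(\Omega)$ and $\mu_s$ carried by a Borel set of capacity zero [7]. The two components of $\mu^-$ are written $\mu_a^-$ and $\mu_s^-$.

For $g\in L^\infty(\Omega)$, let $u_g^*\in H_0^1(\Omega)$ be the solution of

$$
a(v,u_g^*)=\int_\Omega gv\,dx\qquad\text{for every }v\in H_0^1(\Omega). \tag{2.1}
$$

This function is bounded and continuous [14], which makes the next definition meaningful.

**Definition 2.1.** For $\mu\in\mathcal M_b(\Omega)$, the solution $u_\mu$ in the sense of Stampacchia is the unique element of $L^1(\Omega)$ satisfying

$$
\int_\Omega u_\mu\,g\,dx=\int_\Omega u_g^*\,d\mu\qquad\text{for every }g\in L^\infty(\Omega). \tag{2.2}
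$$

We always take the quasi continuous representative of $u_\mu$ (see [5]). The map $\mu\mapsto u_\mu$ is linear. It also preserves order, because $g\ge0$ implies $u_g^*\ge0$.

**Definition 2.2.** Let $\mu\in\mathcal M_b(\Omega)$ and $\psi\colon\Omega\to\overline{\mathbb R}$. A function $u=u_\mu+u_\lambda$, with $\lambda\in\mathcal M_b^+(\Omega)$, solves $OP(\mu,\psi)$ with obstacle reaction $\lambda$ if

(a) $u\ge\psi$ q.e. in $\Omega$;

(b) $u\le u_\mu+u_\nu$ q.e. in $\Omega$ whenever $\nu\in\mathcal M_b^+(\Omega)$ and $u_\mu+u_\nu\ge\psi$ q.e. in $\Omega$.

The solution and its reaction are unique. They exist if $\psi\le u_\rho$ q.e. for some $\rho\in\mathcal M_b(\Omega)$ ([5], Theorem 3.1).

Finally we recall De Giorgi's local bound ([8], Theorem 8.17, with $p=2$). If $B_r(x)\subseteq\Omega$, and $z\in H^1(B_r(x))$ is continuous, non-negative, and satisfies $\mathcal A^*z\le0$ weakly in $B_r(x)$, then

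$$
z(x)^2\le c\,r^{-N}\int_{B_r(x)}z^2\,dy . \tag{2.3}
$$

The constant $c$ depends only on $N$ and on the ellipticity bounds of the coefficients.

## 3. A comparison result on sets of capacity zero

We first construct the test functions. The factor $r^{-N}$ in (1.3) is chosen to match the one in (2.3).

**Lemma 3.1.** *Let $K\subseteq\Omega$ be a non-empty compact set of capacity zero. For $0<r<\operatorname{dist}(K,\partial\Omega)$, let $K_r=\{x:\operatorname{dist}(x,K)<r\}$. There exist non-negative functions $g_r\in L^\infty(\Omega)$, vanishing outside $K_r$, such that $\varphi_r=u^*_{g_r}$ satisfies $0\le\varphi_r\le1$ and, as $r\to0^+$,*

$$
\|D\varphi_r\|\to0,\qquad \varphi_r(x)\to1_K(x)\quad\text{for every }x\in\Omega .
$$

*Proof. Step 1.* The Lax–Milgram lemma provides $\varphi_r\in H^1_0(\Omega)$ such that

$$
a(v,\varphi_r)=r^{-N}\int_{K_r}(1-\varphi_r)\,v\,dx\qquad\text{for every }v\in H^1_0(\Omega). \tag{3.1}
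$$

For $v=(\varphi_r-1)^+$ and for $v=\min(\varphi_r,0)$, the left-hand side equals $a(v,v)$ and the right-hand side is non-positive. Both functions therefore vanish, that is, $0\le\varphi_r\le1$. Hence

$$
g_r:=r^{-N}(1-\varphi_r)1_{K_r}
$$

is bounded and non-negative, and $\varphi_r=u^*_{g_r}$. In particular $\varphi_r$ is continuous.

*Step 2.* Let $\zeta\in H^1_0(\Omega)$ satisfy $\zeta\ge1$ a.e. in a neighbourhood of $K$. For small $r$ this neighbourhood contains $K_r$, and (3.1) with $v=\varphi_r$ and $v=\zeta$ gives

$$
\beta\|D\varphi_r\|^2\le\int_\Omega g_r\varphi_r\,dx\le\int_\Omega g_r\,dx\le\int_\Omega g_r\zeta\,dx\le M\|D\zeta\|\,\|D\varphi_r\| .
$$

Thus $\|D\varphi_r\|\le (M/\beta)\|D\zeta\|$ and $\int_\Omega g_r\,dx\le(M^2/\beta)\|D\zeta\|^2$ for small $r$. Since $\operatorname{cap}(K)=0$, we can take $\|D\zeta\|$ arbitrarily small. Therefore

$$
\|D\varphi_r\|\to0,\qquad\int_\Omega g_r\,dx\to0 . \tag{3.2}
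$$

*Step 3.* If $x\in K$, then $B_r(x)\subseteq K_r$. As $0\le1-\varphi_r\le1$ and $\mathcal A^*(1-\varphi_r)=-g_r\le0$, from (2.3) and (3.2) we get

$$
(1-\varphi_r(x))^2\le c\,r^{-N}\int_{K_r}(1-\varphi_r)\,dy=c\int_\Omega g_r\,dy\to0 .
$$

If $x\in\Omega\setminus K$, fix a ball $B_R(x)\subseteq\Omega$ at positive distance from $K$. For small $r$ we have $\mathcal A^*\varphi_r=0$ in this ball. Then (2.3) gives $\varphi_r(x)^2\le cR^{-N}\|\varphi_r\|^2$, which tends to $0$ by (3.2) and the Poincaré inequality. $\square$

Inserting these functions in (2.2) yields (1.2).

**Lemma 3.2.** *Let $\mu,\nu\in\mathcal M_b(\Omega)$ and $w\in H^1(\Omega)$ satisfy $u_\mu\le u_\nu+w$ a.e. in $\Omega$. Then $\mu(E)\le\nu(E)$ for every Borel set $E\subseteq\Omega$ of capacity zero.*

*Proof.* By the inner regularity of $|\mu|+|\nu|$, it suffices to consider a non-empty compact set $K$ of capacity zero. Take $g_r$ and $\varphi_r$ from Lemma 3.1, and fix $\eta\in C_c^\infty(\Omega)$ equal to $1$ near $K$. Then $\eta w\in H^1_0(\Omega)$, and $\eta=1$ on $K_r$ for small $r$. By (2.2), the sign of $g_r$, and (2.1),

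$$
\int_\Omega\varphi_r\,d(\mu-\nu)=\int_\Omega(u_\mu-u_\nu)\,g_r\,dx\le\int_\Omega\eta w\,g_r\,dx=a(\eta w,\varphi_r).
$$

As $r\to0^+$, the first term tends to $\mu(K)-\nu(K)$ by dominated convergence. The last term tends to $0$, because $\|D\varphi_r\|\to0$. $\square$

## 4. Absorption of singular data by the obstacle reaction

We can now prove the main theorem of [4], with its original hypotheses.

**Theorem 4.1.** *Let $\mu\in\mathcal M_b(\Omega)$. Suppose that there exist $w\in H^1(\Omega)$, $\sigma\in\mathcal M_b^0(\Omega)$, and $\tau\in\mathcal M_b(\Omega)$, with $\tau\perp\mu_s^-$, such that*

$$
-u_\tau-u_\sigma-w\le\psi\le u_\sigma\qquad\text{q.e. in }\Omega. \tag{4.1}
$$

*If $u=u_\mu+u_\lambda$ solves $OP(\mu,\psi)$, then $\lambda=\lambda_0+\mu_s^-$ with $\lambda_0\in\mathcal M_b^{0,+}(\Omega)$.*

*Proof.* Put $\nu=\mu^-+\sigma^+$. Since $\mu+\nu\ge\sigma$, we have $u_\mu+u_\nu\ge u_\sigma\ge\psi$ q.e., and Definition 2.2(b) gives $u_\lambda\le u_\nu$. On the other hand, Definition 2.2(a) and (4.1) give $u_{-\mu-\tau-\sigma}\le u_\lambda+w$. We apply Lemma 3.2 to both inequalities. Since $\sigma$, $\sigma^+$, and $\mu_a^-$ vanish on sets of capacity zero, we obtain

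$$
-\mu(E)-\tau(E)\le\lambda(E)\le\mu_s^-(E) \tag{4.2}
$$

for every Borel set $E$ with $\operatorname{cap}(E)=0$.

The measure $\mu_s^-$ is singular with respect to both $\mu^+$ and $\tau$. It is therefore carried by a Borel set $S$ with $\operatorname{cap}(S)=0$ and $\mu^+(S)=|\tau|(S)=0$. For any Borel set $B\subseteq\Omega$, the first inequality in (4.2) yields

$$
\lambda(B)\ge\lambda(B\cap S)\ge\mu^-(B\cap S)=\mu_s^-(B).
$$

So $\lambda_0:=\lambda-\mu_s^-$ is non-negative. By the second inequality in (4.2), it vanishes on every Borel set of capacity zero. $\square$

The independence of the solution from $\mu_s^-$ ([4], Theorem 4.3) follows at once.

**Corollary 4.2.** *Under the hypotheses of Theorem 4.1, the function $u$ is also the solution of $OP(\mu^+-\mu_a^-,\psi)$, and $\lambda_0$ is the corresponding obstacle reaction.*

*Proof.* Let $\mu_0=\mu^+-\mu_a^-=\mu+\mu_s^-$. By Theorem 4.1 we have $u=u_{\mu_0}+u_{\lambda_0}$ with $\lambda_0\ge0$, and $u\ge\psi$ q.e. Suppose that $\nu\in\mathcal M_b^+(\Omega)$ and $u_{\mu_0}+u_\nu\ge\psi$ q.e. This function equals $u_\mu+u_{\nu+\mu_s^-}$, so it lies above $u$ by Definition 2.2(b). $\square$

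**Remark 4.3.** The same argument applies when the bounds on the obstacle have arbitrary singular parts. Suppose that $u_\rho-w\le\psi\le u_\sigma$ q.e., with $\rho,\sigma\in\mathcal M_b(\Omega)$ and $w\in H^1(\Omega)$. Choosing $\nu=(\sigma-\mu)^+$ in the proof of Theorem 4.1, we get $(\rho-\mu)(E)\le\lambda(E)\le(\sigma-\mu)^+(E)$ for every Borel set $E$ of capacity zero. Since $\lambda\ge0$, this means that

$$
(\rho_s-\mu_s)^+\le\lambda_s\le(\sigma_s-\mu_s)^+ .
$$
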